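\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cay}{\mathfrak{C}}

\begin{document}

\title[Spectra of quasi-parabolic composition operators]{Spectra of
Quasi-parabolic Composition Operators on Hardy Spaces: an Elementary
Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A composition operator on $H^2$ is quasi-parabolic if its symbol,
written on the upper half-plane, is $z+\psi(z)$ with $\psi$ bounded and
$\Im\psi>\epsilon>0$. A theorem of G\"ul states that for
quasi-continuous $\psi$ the operator is essentially normal, and that its
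essential spectrum consists of $0$ and the spirals $e^{i\lambda t}$,
$t\ge0$, where $\lambda$ runs over the cluster values of $\psi$ at
infinity. We give a short proof of the first assertion and a
counterexample to the second. The formula becomes true when only the
limit values of $\psi(z)$ as $\Im z\to\infty$ are used. In that form it
needs no quasi-continuity and gives the spectrum as well. Its proof
rests on the Paley--Wiener theorem, Cauchy's formula and the Neumann
series.
\end{abstract}

\maketitle

\section{Introduction}

The subject begins with Cowen's computation (see \cite{Cow}) for the
self-map $\varphi_a$ of the unit disc $\DD$ that corresponds, under the
Cayley transform $\Cay(w)=(w-i)/(w+i)$, to the translation
$w\mapsto w+a$ of the upper half-plane $\HH$, where $\Im a>0$. With the
notation
\[
\Sigma(X)=\{e^{i\lambda t}:\lambda\in X,\ t\in[0,\infty)\}\cup\{0\}
\qquad(X\subset\HH),
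\]
his result reads
$\sigma(C_{\varphi_a})=\sigma_e(C_{\varphi_a})=\Sigma(\{a\})$ on
$H^2(\DD)$. As noted in \cite{Gul}, the work of Bourdon, Levi, Narayan
and Shapiro \cite{BLNS} gives the same essential spectrum when the
constant $a$ is replaced by a function $\psi\in H^\infty(\HH)$ with
$\Im\psi>\epsilon>0$ that tends to $a$ at infinity.

G\"ul \cite{Gul} dropped the existence of the limit and called the
resulting operators quasi-parabolic. On the disc their symbols are
\begin{equation}\label{symbol}
\varphi(z)=\frac{2iz+\eta(z)(1-z)}{2i+\eta(z)(1-z)},\qquad
\eta\in H^\infty(\DD),\quad \Im\eta>\epsilon>0.
\end{equation}
Let $QC$ be the set of functions $a$ on $\TT$ such that both $a$ and
$\bar a$ lie in $H^\infty+C(\TT)$, and let $\mathcal C_1(\eta)$ be the
set of limits of sequences $\eta(z_n)$ with $z_n\in\DD$, $z_n\to1$. The
main theorem of \cite{Gul} asserts that if $\eta\in QC$, then
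$C_\varphi$ is essentially normal and
\begin{equation}\label{claimed}
\sigma_e(C_\varphi)=\Sigma(\mathcal C_1(\eta)).
\end{equation}

\emph{That theorem cannot be proved as stated, because \eqref{claimed}
is false in general.} A quasi-continuous function may have narrow spikes
accumulating at $1$, which enlarge the cluster set but change
$C_\varphi$ only by a compact operator. Proposition \ref{example} gives
an explicit example. The correct set is the horocyclic cluster set
\[
\Lambda_1(\eta)=\Big\{\lim_{n}\eta(z_n):\ z_n\in\DD,\
\frac{1-|z_n|^2}{|1-z_n|^2}\to\infty\Big\}\subseteq\mathcal C_1(\eta),
\]
where all sequences for which the limit exists are allowed. We prove the
following.

\begin{thmb}
Let $\varphi$ be given by \eqref{symbol}, and let $C_\varphi$ act on
$H^2(\DD)$.
\begin{itemize}
\item[(i)] If $\eta\in QC$, then $C_\varphi$ is essentially normal.
\item[(ii)] Whether or not $\eta\in QC$,
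$\ \sigma(C_\varphi)=\sigma_e(C_\varphi)=\Sigma(\Lambda_1(\eta))$.
\end{itemize}
\end{thmb}

Part (i) is the first assertion of G\"ul's theorem, unchanged. Part (ii)
contains the inclusion ``$\subseteq$'' of \eqref{claimed}, and it
determines exactly when the reverse inclusion holds (Proposition
\ref{when}). It also contains the theorem of G\"ul and Koca
\cite[Theorem 5]{GK} that $\sigma(C_\varphi)=\sigma_e(C_\varphi)$ for
$\eta\in QC$.

Two recent preprints treat much wider classes of symbols.
Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite[Theorem F]{GLM}
compute both spectra for parabolic symbols of zero hyperbolic step,
assuming an injectivity property of the Koenigs function and that its
image is comparable to a Lipschitz graph domain. Chen and Gao \cite{CG}
describe both spectra for every non-automorphic symbol, using the
maximal ideal space of $H^\infty$, the corona theorem and the Abel
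model. Theirs is the closest result to (ii). For the symbols
\eqref{symbol}, their fixed characters are those approached as
$\Im\Cay^{-1}(z)\to\infty$. Thus \cite[Theorem 1.1 and Corollary
1.2]{CG} yield (ii) once one shows that their radius $r_\Phi$ vanishes
and that their two intervals of slopes meet. We therefore claim no
priority for the formula itself. What we offer is an elementary proof of
it, together with the counterexample to \eqref{claimed}, which we have
not seen elsewhere.

The method is as follows. On the half-plane, the restriction of
$C_\varphi$ to $e^{itz}H^2$ is a copy of $W_t=e^{it\psi}C_\varphi$, and
$\|W_t\|\to0$ as $t\to\infty$. If $\mu\neq0$ is off the spirals,
invertibility of $W_t-\mu$ passes in small steps from large $t$ down to
$t=0$. The Fredholm property passes in small steps the other way, and
for $\mu=e^{i\lambda t}$ reproducing kernels show that it fails at time
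$t$. No maximal ideal space, index theory or model for iteration is
involved. In particular, Power's theorem and the analysis of the fibers
of $QC$, on which \cite{Gul} and \cite{GK} depend, are not needed.

Several ingredients are borrowed, although all are proved here. Formula
\eqref{cauchy} is a summed form of the series in
\cite[Proposition 5]{Gul}, and the step function argument in Lemma
\ref{commute} follows \cite[Lemma 7]{Gul}. Up to parametrization, $W_t$
is the homotopy of \cite{GK}, where the subspaces $e^{itz}H^2$ are also
used. Cutting a triangular operator into thin diagonal blocks is a
familiar device from nest algebras (see \cite{Rin}), and testing the
adjoint on kernels is standard (see \cite{CM}).

Section 2 fixes notation. Section 3 contains the integral formula and
the proof of essential normality, and Section 4 the two spectral
inclusions. In Section 5 we deduce the theorems for the half-plane and
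the disc and give the counterexample. Section 6 determines when
\eqref{claimed} is valid.

\section{Notation and Preliminaries}

We write $[T]$ for the coset of an operator $T$ modulo the compact
operators, and $\sigma_e(T)$ for the spectrum of $[T]$ in the Calkin
algebra. The operator $T$ is essentially normal if $[T]$ commutes with
$[T]^*$. By the Neumann series, in any unital Banach algebra,
\begin{equation}\label{neumann}
x\text{ invertible and }\|x'-x\|<\|x^{-1}\|^{-1}
\quad\Longrightarrow\quad x'\text{ invertible}.
\end{equation}

Unless the disc is mentioned, $H^2$ and $H^\infty$ are the spaces on
$\HH$, and functions are identified with their boundary values (see
\cite{Hof}). If $P$ is the orthogonal projection of $L^2$ onto $H^2$ and
$a\in L^\infty$, then $T_af=P(af)$. For $a\in H^\infty$ this is
multiplication by $a$. The formula
\[
(\Phi g)(z)=\frac{g(\Cay(z))}{\sqrt\pi\,(z+i)}
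\]
defines a unitary operator $\Phi:H^2(\DD)\to H^2$, and
$\Phi^{-1}T_a\Phi=T_{a\circ\Cay^{-1}}$. We put
$QC(\RR)=\{a\circ\Cay:a\in QC\}$. By a theorem of Sarason,
$H^\infty+C(\TT)$ is an algebra (see \cite[Chapter 6]{Dou}). Hence so is
$QC$.

The reproducing kernel of $H^2$ is $k_w(z)=i/(2\pi(z-\bar w))$, and
$\|k_w\|^2=1/(4\pi\Im w)$. As $w\to\infty$ in $\HH$, the unit vectors
$e_w=k_w/\|k_w\|$ tend to $0$ pointwise, and therefore weakly. Since
$k_v(x)-k_w(x)=k_w(x)(\bar v-\bar w)/(x-\bar v)$, we have
\begin{equation}\label{kernel}
\|k_v-k_w\|\le\frac{|v-w|}{\Im v}\,\|k_w\|\qquad(v,w\in\HH).
\end{equation}

For $\zeta\in\HH$ and $t\ge0$ define operators on $H^2$ by
\[
(S_\zeta f)(z)=f(z+\zeta),\qquad (E_tf)(z)=e^{itz}f(z),\qquad
Q_t=I-E_tE_t^*.
\]
By the Paley--Wiener theorem the Fourier transform maps $H^2$ unitarily
onto $L^2((0,\infty),ds)$. It turns the isometry $E_t$ into the right
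shift by $t$, the projection $Q_t$ into multiplication by
$\chi_{(0,t)}$, and $S_\zeta$ into multiplication by $e^{i\zeta s}$.
Hence the $S_\zeta$ commute with each other and with the $Q_t$, depend
norm continuously on $\zeta$, and satisfy $S_\zeta^*=S_{-\bar\zeta}$ and
\begin{equation}\label{small}
\|(S_\zeta-I)Q_\delta\|\le|\zeta|\,\delta\qquad(\delta>0).
\end{equation}

For $\psi\in H^\infty$, let $\mathcal C_\infty(\psi)$ be the set of
limits of sequences $\psi(z_n)$ with $|z_n|\to\infty$. Let
$\Lambda_\infty(\psi)$ be the subset obtained by requiring
$\Im z_n\to\infty$. It is nonempty because $\psi$ is bounded. As
$\Im\Cay^{-1}(z)=(1-|z|^2)/|1-z|^2$, we have
\begin{equation}\label{transfer}
\Lambda_\infty(\eta\circ\Cay)=\Lambda_1(\eta),\qquad
\mathcal C_\infty(\eta\circ\Cay)=\mathcal C_1(\eta).
\end{equation}

\section{An integral formula for composition operators on the Hardy
space of the upper half-plane}

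In this section and the next we assume that
\[
\varphi(z)=z+\psi(z),\qquad \psi\in H^\infty,\qquad \Im\psi>\epsilon>0.
\]
To cover the half-plane and the disc together, we fix a weight
$u\in H^\infty$ such that $u(z)\to1$ as $\Im z\to\infty$, uniformly in
$\Re z$, and study
\[
W=T_uC_\varphi .
\]

Since
$|\psi-i\alpha|^2\le\|\psi\|_\infty^2-2\alpha\epsilon+\alpha^2$ for
$\alpha>0$, we can choose $\alpha$ and $r$ with
$\|\psi-i\alpha\|_\infty<r<\alpha$. Let $\Gamma\subset\HH$ be the
positively oriented circle $|\zeta-i\alpha|=r$.

\begin{lemma}\label{integral}
The operator $C_\varphi$ is bounded on $H^2$, and
\begin{equation}\label{cauchy}
C_\varphi=\frac1{2\pi i}\int_\Gamma(\zeta-T_\psi)^{-1}S_\zeta\,d\zeta .
\end{equation}
There is a constant $L$ such that
$\|(C_\varphi-I)Q_\delta\|\le L\delta$ for all $\delta>0$.
\end{lemma}

\begin{proof}
The integrand is norm continuous, so the integral is a bounded operator.
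Applying it to $f\in H^2$ and evaluating at $z\in\HH$ gives
\[
\frac1{2\pi i}\int_\Gamma\frac{f(z+\zeta)}{\zeta-\psi(z)}\,d\zeta
=f(z+\psi(z))
\]
by Cauchy's formula. The same integral with $I$ in place of $S_\zeta$
equals $I$. Subtract the two and use \eqref{small}.
\end{proof}

\begin{lemma}\label{commute}
If $a\in H^\infty\cap QC(\RR)$, then $[T_a]$ commutes with $[T_b]$ for
every $b\in L^\infty$, and with $[S_\zeta]$ for every $\zeta\in\HH$.
\end{lemma}

\begin{proof}
For the first claim we may work on the circle, where $a=\bar h+c$ with
$h\in H^\infty(\DD)$ and $c\in C(\TT)$. Since $T_bT_a=T_{ab}$ and
$T_{\bar h}T_b=T_{\bar hb}$,
\[
(T_bT_a-T_aT_b)f=(T_{cb}-T_cT_b)f=P\big(c\,(I-P)(bf)\big).
\]
The right side defines an operator of finite rank if $c$ is a
trigonometric polynomial, and hence a compact operator for every
continuous $c$.

On the half-plane, $E_t$ and $E_t^*$ are Toeplitz operators, so $[T_a]$
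commutes with every $[Q_t]$. The function $e^{i\zeta s}$ is continuous
on $[0,\infty)$ and vanishes at infinity, so on $(0,\infty)$ it is a
uniform limit of linear combinations of the functions $\chi_{(0,t)}$.
Thus $S_\zeta$ is a norm limit of linear combinations of the $Q_t$,
which proves the second claim.
\end{proof}

\begin{proposition}\label{normal}
If $\psi,u\in QC(\RR)$, then $W$ is essentially normal.
\end{proposition}

\begin{proof}
The cosets of $T_\psi$, $T_\psi^*$, $T_u$, $T_u^*$ and all the $S_\zeta$
form a self-adjoint family, which is commutative by Lemma \ref{commute}.
Every element of the closed unital algebra they generate is therefore
normal. For $\zeta\in\Gamma$, the resolvent $(\zeta-T_\psi)^{-1}$ is a
norm convergent power series in $T_\psi-i\alpha$. So by \eqref{cauchy}
this algebra contains $[W]$.
\end{proof}

\section{A one-parameter family of weighted composition operators}

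Quasi-continuity is not assumed in this section. For $t\ge0$ put
\[
g_t=ue^{it\psi},\qquad W_t=T_{g_t}C_\varphi=T_{e^{it\psi}}W .
\]
Then $W_0=W$, and $\Im\psi>\epsilon$ gives
\begin{equation}\label{bounds}
\|W_t\|\le e^{-\epsilon t}\|W\|,\qquad
\|W_s-W_t\|\le|s-t|\,\|\psi\|_\infty\|W\|.
\end{equation}
Since $e^{is\varphi(z)}=e^{isz}e^{is\psi(z)}$, we also have
\begin{equation}\label{shift}
W_tE_s=E_sW_{t+s}\qquad(s,t\ge0).
\end{equation}

\begin{proposition}\label{upper}
$\sigma(W)\subseteq\Sigma(\Lambda_\infty(\psi))$.
\end{proposition}

\begin{proof}
Let $\mu\notin\Sigma(\Lambda_\infty(\psi))$; in particular $\mu\ne0$.
There are $c,y>0$ such that the functions $h_t(z)=g_t(z+iy)$ satisfy
\begin{equation}\label{away}
|h_t(z)-\mu|\ge c\qquad(z\in\HH,\ t\ge0).
\end{equation}
Otherwise $g_{t_n}(z_n)\to\mu$ for some $t_n\ge0$ and some $z_n$ with
$\Im z_n\to\infty$. The $t_n$ would be bounded, because
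$|g_t|\le\|u\|_\infty e^{-\epsilon t}$. Along a subsequence we would
have $t_n\to t$ and $\psi(z_n)\to\lambda\in\Lambda_\infty(\psi)$, giving
the contradiction $\mu=e^{i\lambda t}$.

From $S_{iy}T_{g_t}=T_{h_t}S_{iy}$ we obtain
\[
W_t-T_{h_t}=T_{g_t}(C_\varphi-I)+(I-S_{iy})T_{g_t}+T_{h_t}(S_{iy}-I).
\]
By Lemma \ref{integral} and \eqref{small}, we can fix $\delta>0$ so
small that
\begin{equation}\label{close}
\|Q_\delta(W_t-T_{h_t})Q_\delta\|\le\|u\|_\infty(L+2y)\,\delta<c
\qquad\text{for all }t\ge0.
\end{equation}

Let $K=Q_\delta H^2$. Multiplication by a function in $H^\infty$ leaves
$K^\perp=E_\delta H^2$ invariant, so the compression
$a\mapsto Q_\delta T_a|_K$ is multiplicative on $H^\infty$. By
\eqref{away}, the compression of $T_{h_t}-\mu$ to $K$ therefore has an
inverse of norm at most $1/c$, namely the compression of
$T_{1/(h_t-\mu)}$. Now \eqref{close} and \eqref{neumann} show that
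$B_t=Q_\delta(W_t-\mu)|_K$ is invertible for every $t\geq0$.

Identify $K\oplus H^2$ with $H^2$ by the unitary map
$(f_1,f_2)\mapsto f_1+E_\delta f_2$. By \eqref{shift},
\[
W_t-\mu\ \cong\
\begin{pmatrix}B_t&0\\ \ast&W_{t+\delta}-\mu\end{pmatrix}.
\]
So $W_t-\mu$ is invertible whenever $W_{t+\delta}-\mu$ is. By
\eqref{bounds}, $W_{n\delta}-\mu$ is invertible for a large integer $n$.
After $n$ steps we conclude that $W_0-\mu$ is invertible.
\end{proof}

\begin{proposition}\label{lower}
$\Sigma(\Lambda_\infty(\psi))\subseteq\sigma_e(W)$.
\end{proposition}

\begin{proof}
We first show that $\sigma_e(W_t)\subseteq\sigma_e(W)$ for all $t\ge0$.
Suppose that $[W-\mu]$ has an inverse $R$. By \eqref{shift}, for every
$s\ge0$,
\[
[E_s^*]R[E_s]\,[W_s-\mu]=[E_s^*]R\,[W-\mu][E_s]=[I].
\]
Thus, if $[W_s-\mu]$ is invertible, its inverse has norm at most
$\|R\|$. In that case \eqref{neumann} shows that $[W_{s'}-\mu]$ is
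invertible whenever $\|W_{s'}-W_s\|<1/\|R\|$. By \eqref{bounds} we can
advance from $s=0$ in steps of a fixed length, so $[W_t-\mu]$ is
invertible for every $t$.

Now let $\mu=e^{i\lambda t}$, where $t\geq 0$, $\psi(z_n)\to\lambda$ and
$\Im z_n\to\infty$. Since $W_t^*k_w=\overline{g_t(w)}\,k_{\varphi(w)}$,
inequality \eqref{kernel} gives
\[
\|(W_t-\mu)^*e_{z_n}\|\le|g_t(z_n)-\mu|
+\frac{\|u\|_\infty\|\psi\|_\infty}{\Im z_n}\longrightarrow0 .
\]
The $e_{z_n}$ are unit vectors tending weakly to $0$, so $(W_t-\mu)^*$
has no left inverse modulo the compact operators. Hence
$\mu\in\sigma_e(W_t)\subseteq\sigma_e(W)$. Finally, $\sigma_e(W)$ is
closed, and letting $t\to\infty$ gives $0\in\sigma_e(W)$.
\end{proof}

\section{Main results}

We begin with the half-plane.

\begin{thma}
Let $\varphi(z)=z+\psi(z)$, where $\psi\in H^\infty(\HH)$ and
$\Im\psi>\epsilon>0$, and let $C_\varphi$ act on $H^2(\HH)$.
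\begin{itemize}
\item[(i)] If $\psi\in QC(\RR)$, then $C_\varphi$ is essentially normal.
\item[(ii)] Whether or not $\psi\in QC(\RR)$,
$\ \sigma(C_\varphi)=\sigma_e(C_\varphi)=\Sigma(\Lambda_\infty(\psi))$.
\end{itemize}
\end{thma}

\begin{proof}
Take $u=1$ in Propositions \ref{normal}, \ref{upper} and \ref{lower},
and use $\sigma_e(W)\subseteq\sigma(W)$.
\end{proof}

\begin{thmb}
Let $\varphi$ be given by \eqref{symbol}, and let $C_\varphi$ act on
$H^2(\DD)$.
\begin{itemize}
\item[(i)] If $\eta\in QC$, then $C_\varphi$ is essentially normal.
\item[(ii)] Whether or not $\eta\in QC$,
$\ \sigma(C_\varphi)=\sigma_e(C_\varphi)=\Sigma(\Lambda_1(\eta))$.
\end{itemize}
\end{thmb}

\begin{proof}
Put $\psi=\eta\circ\Cay$ and $\tilde\varphi(z)=z+\psi(z)$. Substitution
in \eqref{symbol} gives $\varphi\circ\Cay=\Cay\circ\tilde\varphi$, and
hence
\[
\Phi C_\varphi\Phi^{-1}=T_uC_{\tilde\varphi},\qquad
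u(z)=\frac{\tilde\varphi(z)+i}{z+i}=1+\frac{\psi(z)}{z+i}.
\]
This weight is bounded and tends to $1$ at infinity. If $\eta\in QC$,
then $u\circ\Cay^{-1}(z)=1+\eta(z)(1-z)/(2i)$ also lies in $QC$. Apply
Propositions \ref{normal}, \ref{upper} and \ref{lower}, together with
\eqref{transfer}.
\end{proof}

This completes the proof of the main results. The following example
shows that the full cluster set cannot be used in them. It is built from
the familiar unbounded function $\log\log(1/|x|)$ of vanishing mean
oscillation.

\begin{proposition}\label{example}
There is a $\psi\in H^\infty\cap QC(\RR)$ with $\Im\psi\ge1$ such that
\[
\Lambda_\infty(\psi)=\{2i\}\qquad\text{and}\qquad
1+2i\in\mathcal C_\infty(\psi).
\]
The associated composition operators on $H^2(\HH)$ and $H^2(\DD)$ have
essential spectrum $[0,1]$, whereas $\Sigma(\mathcal C_\infty(\psi))$
contains $e^{i(1+2i)\pi}=-e^{-2\pi}$. Thus \eqref{claimed} fails for
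$\eta=\psi\circ\Cay^{-1}$.
\end{proposition}

\begin{proof}
The function $\ell(w)=\log(1+w)$ maps the closed right half-plane into
itself, and there $|\ell(w)|\le|w|$ and $|\Im\ell(w)|<\pi/2$. Therefore
\[
v(z)=\ell(\ell(i/z))
\]
is analytic on $\HH$ and continuous on $\overline\HH\setminus\{0\}$,
with $\Re v\ge0$, $|\Im v|<\pi/2$ and $|v(z)|\le1/|z|$. As $z\to0$, the
real part of $\ell(i/z)$ tends to $+\infty$ while its imaginary part
stays bounded. Hence $\Re v(z)\to+\infty$ and $\Im v(z)\to0$. In
particular $\Im v$ extends continuously to
$\overline\HH\cup\{\infty\}$. Define
\[
h(z)=\sum_{n=1}^\infty2^{-n}v(z-n),\qquad \psi=1+2i-e^{-h}.
\]
The series converges locally uniformly on $\HH$, with $\Re h\ge0$ and
$|h(z)|\le1/\Im z$. So $\psi\in H^\infty$, $\Im\psi\ge1$ and
$\Lambda_\infty(\psi)=\{2i\}$.

The series for $\Im h$ converges uniformly, so $\Im h$ also extends
continuously to $\overline\HH\cup\{\infty\}$. The identity
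\[
\overline{e^{-h}}=e^{-h}\,e^{2i\Im h},
\]
transferred to the circle, expresses $\overline{e^{-h}}$ as the product
of a function in $H^\infty(\DD)$ and a function in $C(\TT)$. As
$H^\infty+C(\TT)$ is an algebra, $\psi\in QC(\RR)$.

For each $n\ge1$ we have $\Re h(z)\ge2^{-n}\Re v(z-n)\to\infty$ as
$z\to n$, and so $\psi(z)\to1+2i$ as $z\to n$. Choosing $z_n\in\HH$
close enough to $n$ gives $1+2i\in\mathcal C_\infty(\psi)$. By Theorems
A and B both essential spectra equal $\Sigma(\{2i\})=[0,1]$.
\end{proof}

Three remarks on the example are in order.

1. The failure can be checked without Section 4. Since $v$ grows at most
logarithmically at $0$ and $|v(z)|\le1/|z|$, both $v$ and $h$ lie in
$H^2$. As $|\psi-2i|\le|h|$, so does $\psi-2i$. For $\varphi(z)=z+\psi(z)$
and an orthonormal basis $(f_j)$ of $H^2$, Parseval's identity and
\eqref{kernel} give
\[
\sum_j\|(C_\varphi-S_{2i})f_j\|^2
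=\int_\RR\|k_{x+\psi(x)}-k_{x+2i}\|^2\,dx
\le\frac1{8\pi}\int_\RR|\psi-2i|^2\,dx<\infty .
\]
So $C_\varphi$ is a Hilbert--Schmidt perturbation of the positive
operator $S_{2i}$, and its essential spectrum contains no negative
number.

2. Since $\psi(z)\to1+2i$ at every positive integer, $1+2i$ also belongs
to the local essential range of $\psi$ at infinity. The example
therefore contradicts the lower bounds in \cite[Theorems C and D]{Gul}
as well.

3. The step that fails in \cite{Gul} is in the last part of the proof of
Theorem 9. There a function $a\in QC(\RR)$ with $0\le a\le1$, whose
Gelfand transform equals $1$ at a point of the fiber over $\infty$, is
taken to be close to $1$ almost everywhere outside a bounded interval.
The transform of $a=1-|e^{-h}|^2$ equals $1$ over every positive
integer, and hence by compactness at some point over $\infty$. Yet
$a\le2|h|$, so $a\in L^2(\RR)$.

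\section{Further results}

We finish by describing the symbols for which the original formula is
correct. By \eqref{transfer}, the answer applies to \eqref{claimed} on
the disc as well.

\begin{proposition}\label{when}
Let $\varphi$ and $\psi$ be as in Theorem A.
\begin{itemize}
\item[(i)] $\sigma_e(C_\varphi)=\Sigma(\mathcal C_\infty(\psi))$ if and
only if every point of $\mathcal C_\infty(\psi)$ is a positive multiple
of a point of $\Lambda_\infty(\psi)$.
\item[(ii)] If $\psi\in QC(\RR)$ is uniformly continuous on $\HH$, then
$\mathcal C_\infty(\psi)=\Lambda_\infty(\psi)$, and so the equality in
\textup{(i)} holds.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A positive multiple of $\lambda$ generates the same spiral as
$\lambda$, so the condition is sufficient by Theorem A. Conversely,
assume the equality and let $\beta\in\mathcal C_\infty(\psi)$. Put
$M=\|\psi\|_\infty$ and choose $s>0$ with $sM(1+M/\epsilon)<2\pi$. By
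Theorem A, $e^{i\beta s}=e^{i\lambda t}$ for some
$\lambda\in\Lambda_\infty(\psi)$ and $t\ge0$. Comparing moduli gives
$s\Im\beta=t\Im\lambda$, so $0<t\le sM/\epsilon$. Then
$\beta s-\lambda t$ lies in $2\pi\mathbb Z$ and has modulus less than
$2\pi$. Hence $\beta=(t/s)\lambda$.

(ii) Fix $y>0$ and put $d(z)=\psi(z+iy)-\psi(z)$. By Lemma
\ref{commute}, the operator $T_dS_{iy}=S_{iy}T_\psi-T_\psi S_{iy}$ is
compact. Therefore
\[
|d(w)|\Big(\frac{\Im w}{\Im w+y}\Big)^{1/2}
=\|(T_dS_{iy})^*e_w\|\longrightarrow0\qquad(w\to\infty,\ w\in\HH).
\]
It follows that $d(w+i\delta)\to0$ as $w\to\infty$ in $\HH$, for each
fixed $\delta>0$. Since $d$ is uniformly continuous, $d(w)\to0$ as well.
Thus every point of $\mathcal C_\infty(\psi)$ lies in the closure of
$\psi(\HH+iy)$. As $y$ is arbitrary, it lies in $\Lambda_\infty(\psi)$.
\end{proof}

\end{document}
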